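\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\title{Convexity and Uniqueness of Gibbs Measures\\ for Hardcore Models on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
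We study hardcore models in which the nodes of a graph carry spins in $[0,1]$, weighted by a
free spin measure $\mu$ and subject to $x_u+x_v\le1$ on each edge. Gamarnik and Ramanan proved
that the continuous model, $\mu(dx)\propto\lambda^xdx$, has a unique Gibbs measure on regular
trees. We prove uniqueness on every graph of bounded degree, and we characterize the measures
$\mu$ with this property: they are exactly those for which an explicit function of one variable
is convex. For the continuous model we obtain strong spatial mixing with correlation length linear
in the maximum degree, and a uniqueness criterion for graphs of unbounded degree. Both are sharp
when $\lambda=1$. As an application, we give a deterministic fully polynomial time approximation
scheme for the volume of the linear programming relaxation of the independent set polytope of a
bounded degree graph. Earlier deterministic schemes required the polytope to be truncated.
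\end{abstract}

\noindent{\bf Key Words.} Hardcore model, Gibbs measures, phase transition, strong spatial mixing,
zeros of partition functions, volume computation.\\
{\bf Mathematics Subject Classification.} Primary: 60K35, 82B20; Secondary: 68W25.

\section{Introduction}

\subsection{Background and Motivation}

The linear programming (LP) polytope of a finite graph $\GG=(V,E)$ is
\[
\Pol(\GG)=\{x\in[0,1]^V:\ x_u+x_v\le1\ \text{ for all }(u,v)\in E\}.
\]
Weighting its integer points by $\lambda^{\sum_vx_v}$ gives the discrete hardcore model with
activity $\lambda$. That model has a phase transition on regular trees \cite{Kelly}, as do its
multi-state versions \cite{GMRT}. In the two-state case the transition is also the threshold for
efficient approximation of the partition function \cite{Weitz,Sly}.

Gamarnik and Ramanan \cite{GR} introduced the \emph{continuous hardcore model}, which places the
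same weight on all of $\Pol(\GG)$. When $\lambda=1$ its partition function is the volume of the
polytope. Volumes of convex bodies can always be approximated in randomized polynomial time
\cite{DFK}, so one expects no phase transition. The main theorem of \cite{GR} confirms this on
regular trees, for all degrees and activities. Its proof uses a conserved quantity of a differential
equation. It depends on the symmetry of the tree and gives no rate of convergence. The same paper
proves uniqueness at $\lambda=1$ when spins are restricted to $[0,\ve]\cup[1-\ve,1]$, and leaves
the other activities open for that variant.

Later work on graphs of maximum degree $\Delta$ has concerned the truncated polytope
$\Pol(\GG)\cap[0,\frac12+\delta]^V$, which is a cube when $\delta=0$. Gamarnik and Smedira
\cite{GS} obtained correlation decay and a deterministic quasi-polynomial volume algorithm for
$\delta=O(\Delta^{-2})$. They conjectured correlation decay for uniform measures on polytopes, and
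singled out $\Pol(\GG)$ as an open case. Bencs and Regts \cite{BR} obtained a polynomial time
algorithm for $\delta=O(\Delta^{-1})$ and asked how to go beyond that range. Guo and N \cite{GN}
extended their result to other truncated polytopes and asked whether truncation can be removed.
These are the strongest results for general graphs that we know of.

\subsection{Discussion of Results}

Our main result, Theorem \ref{th:main}, determines which free spin measures $\mu$ have a unique
Gibbs measure on all graphs of bounded degree. We associate with $\mu$ a function $\psi$, its
\emph{profile}. If $\psi$ is convex, uniqueness holds on every such graph. If not, uniqueness fails
on a biregular tree. The continuous hardcore model has a convex profile for every $\lambda$. Its
$\ve$-restricted variant has one exactly when $\lambda\le1$, and for $\lambda>1$ it has a phase
transition on all regular trees of large degree (Theorem \ref{th:examples}).

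For the continuous model, Theorem \ref{th:rate} shows that arbitrary boundary conditions at
distance $r$ change a spin by at most $\exp(-r/(e\Delta\max(1,\lambda)))$ on average. This proves
the conjecture of \cite{GS} for $\Pol(\GG)$; we do not address other polytopes. Theorem
\ref{th:fptas} gives a deterministic polynomial time approximation scheme for the volume of
$\Pol(\GG)$ with no truncation, which is the case $\delta=1/2$ of the problem posed in \cite{BR}.

We now describe the methods and their sources. When $\psi$ is convex, we differentiate a
resampling Markov chain with respect to the boundary condition. Only the largest neighboring spin
constrains a node, so the derivative travels along a single path. Convexity prevents it from growing,
and reversibility shows that it decays. This resembles the random walk representation that
originates with Helffer and Sj\"ostrand \cite{HS}. When $\psi$ is not convex, we use the monotonicity
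of Boyd's power method for operator norms \cite{Boyd}. The connection between such norms and tree
recursions is due to Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}.

The explicit rate comes from a contraction in $L^p$, with $p$ of order $\Delta$. Huber \cite{Huber}
studied the resampling chain for $\lambda=1$ on bipartite graphs of bounded degree, in the language
of posets of height two, and obtained a fast randomized sampler. As we recall it, his analysis also
uses high powers of coordinate differences, and we claim no novelty for that device.

The algorithm uses the interpolation method of Barvinok \cite{Barvinok} and of Patel and Regts
\cite{PR}. Complex zeros are excluded by an induction across a separating sphere. Shao and Shi
\cite{SS} developed this induction for models with finitely many spin values, following
\cite{CFGZZ}; they also report independent work of Liu, Wang, Yin, Yoshida, Yu and Zhang. We prove
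the version for continuous spins that we need. The new input is a bound on the influence of one node
on a whole sphere that does not depend on the size of the sphere (Lemma \ref{lem:influence}).

\subsection{Outline of Paper and Common Notation}

Section \ref{sec:model} defines the models and Section \ref{sec:results} states the results.
Section \ref{sec:general} proves the characterization, Section \ref{sec:rate} treats rates of decay,
and Section \ref{sec:volume} treats volume computation. A routine lemma is proved in the appendix.

Graphs are simple, countable and locally finite. We write $u\sim v$ for adjacency, $d(\cdot,\cdot)$
for graph distance, $B(v,r)$ for the closed ball of radius $r$, and $\partial A$ for the set of
nodes outside $A$ with a neighbor in $A$. If degrees are at most $\Delta$, then
$|B(v,r)|\le(\Delta+1)^r$. We always take $\Delta\ge1$. Indicators are denoted by $\ind$.

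\section{Hardcore Models with a General Free Spin Measure}\label{sec:model}

A \emph{free spin measure} is a Borel probability measure $\mu$ on $[0,1]$ whose distribution
function $F(x)=\mu[0,x]$ satisfies
\begin{equation}\label{eq:standing}
F(1-x)>0\quad\text{for $\mu$-almost every }x.
\end{equation}
This condition only excludes values that a node with a neighbor could not take. It implies
$\kappa:=F(1/2)>0$. Atoms are allowed. Up to normalization, the continuous and $\ve$-continuous
models of \cite{GR} correspond to
\[
\nu_\lambda(dx)\propto\lambda^x\,dx,\qquad
\nu^\ve_\lambda(dx)\propto\lambda^x\,\ind_{[0,\ve]\cup[1-\ve,1]}(x)\,dx,
\qquad\lambda>0,\quad0<\ve<\tfrac12 .
\]

For a finite set $\Lambda\subset V$ and a vector of \emph{caps} $b\in[0,1]^\Lambda$, let
$\Pol_\Lambda(b)$ be the set of $x\in\prod_{v\in\Lambda}[0,b_v]$ with $x_u+x_v\le1$ on every edge
inside $\Lambda$. Put $Z_\Lambda(b)=\mu^{\otimes\Lambda}(\Pol_\Lambda(b))$. When this is positive,
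let $\pr^b_\Lambda$ be $\mu^{\otimes\Lambda}$ conditioned on $\Pol_\Lambda(b)$. For $\nu_\lambda$
we also allow zero caps, which freeze the corresponding spins at $0$.

Boundary conditions are a special case of caps. Indeed, under $\pr_\Lambda^b$, the conditional law
of the spins in $H\subset\Lambda$, given the other spins $x$, is $\pr_H^{b^x}$, where
\begin{equation}\label{eq:induced}
b^x_v=\min\bigl(\{b_v\}\cup\{1-x_u:\ u\sim v,\ u\in\Lambda\setminus H\}\bigr),\qquad v\in H.
\end{equation}
The law of a random $X\in[0,1]^V$ is a \emph{Gibbs measure} if, for each finite $H$, almost surely
$Z_H(b^X)>0$ and the law of $X_H$ given the other spins is $\pr_H^{b^X}$. Here
\eqref{eq:induced} is read with $\Lambda=V$ and $b\equiv1$.

\begin{defn}
Let $Q(u)=\inf\{x:F(x)\ge u\}$ for $0<u<1$. The \emph{profile} of $\mu$ is
\[
\psi(s)=-\ln F\bigl(1-Q(e^{-s})\bigr),\qquad s>0 .
\]
\end{defn}

The profile is nonnegative and nonincreasing, and it is finite by \eqref{eq:standing}. Since
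$Q(u)\le x$ is equivalent to $u\le F(x)$, the symmetric set
$K=\{(s,t)\in(0,\infty)^2:Q(e^{-s})+Q(e^{-t})\le1\}$ has two further descriptions. For $s,t>0$,
\begin{equation}\label{eq:K}
\begin{aligned}
(s,t)\in K&\iff t\ge\psi(s)\\
&\iff s\ge-\ln F(x)\text{ and }t\ge-\ln F(1-x)\text{ for some }x\in[0,1].
\end{aligned}
\end{equation}
For example, $\psi(s)=-\ln(1-e^{-s})$ for the uniform measure, and $\psi$ is a step function for
the discrete hardcore models.

\section{Main Results}\label{sec:results}

A tree is \emph{biregular} if the degree is constant on each side of its bipartition. The first
two theorems are proved in Section \ref{subs:proofs}.

\begin{theorem}\label{th:main}
For every free spin measure $\mu$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every graph of bounded degree has exactly one Gibbs measure.
\item[(ii)] Every biregular tree has exactly one Gibbs measure.
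\item[(iii)] The profile $\psi$ is convex on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:examples}
The conditions of Theorem \ref{th:main} hold whenever $F$ is log-concave on $[0,1]$, and in
particular for $\nu_\lambda$ with any $\lambda>0$. For every $\ve\in(0,1/2)$, they hold for
$\nu_\lambda^\ve$ if $\lambda\le1$. If $\lambda>1$, then $\nu^\ve_\lambda$ has more than one Gibbs
measure on every regular tree of sufficiently large degree.
\end{theorem}

Next we quantify the decay of correlations in the continuous model. Let $D_j(v)$ be the largest
degree of a node in $B(v,j)$, or $1$ if $v$ is isolated.

\begin{theorem}\label{th:rate}
Let $\mu=\nu_\lambda$ and $L=\max(1,\lambda)$.
\begin{enumerate}
\item[(a)] For every finite $\Lambda$ and all $b,b'\in[0,1]^\Lambda$ there is a coupling $(X,X')$
of $\pr^b_\Lambda$ and $\pr_\Lambda^{b'}$ with the following property. If $b$ and $b'$ agree at all
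nodes at distance less than $r$ from $v\in\Lambda$, then
\[
\E|X_v-X'_v|\le\exp\Bigl(-\frac1{eL}\sum_{j=0}^{r-1}\frac1{D_j(v)}\Bigr).
\]
\item[(b)] If in addition all degrees are at most $\Delta$ and $b_v=b'_v=1$, then the densities of
$X_v$ and $X_v'$ differ by at most $C(\Delta,\lambda)e^{-r/(eL\Delta)}$, uniformly on $[0,1]$.
\item[(c)] A connected graph with $\sum_j1/D_j(v)=\infty$ for some $v$ has exactly one Gibbs measure.
\end{enumerate}
\end{theorem}

\begin{remark}
{\em On a regular tree, part (b) gives the convergence of distribution functions and densities in
\cite[Theorem 3.1]{GR}, now at an exponential rate. Since the caps at the other nodes near $v$ are
arbitrary, parts (a) and (b) are strong spatial mixing statements.}
\end{remark}

When $\lambda=1$, neither the order $\Delta$ of the correlation length in (a) nor the growth
condition in (c) can be improved. This follows from the next result, which is proved with Theorem
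\ref{th:rate} in Section \ref{sec:rate}.

\begin{theorem}\label{th:sharp}
Let $\mu=\nu_1$. Consider the rooted tree whose nodes at depth $j$ have $d_j$ children, where
$1\le d_0\le d_1\le\cdots$. Its Gibbs measure is unique if and only if $\sum_j1/d_j=\infty$.
If $d_j\equiv\Delta$ and $n$ is even with $2\le n\le\Delta/100$, then there are two boundary
conditions at depth $n+1$ under which the means of the root spin differ by more than $1/10$.
\end{theorem}

Our last result, proved in Section \ref{sec:volume}, concerns
$Z_{\GG,\lambda}=\int_{\Pol(\GG)}\lambda^{\sum_vx_v}dx$.

\begin{theorem}\label{th:fptas}
Fix $\Delta$ and a rational $\lambda>0$. There is a deterministic algorithm that, given an $n$-node
graph $\GG$ of maximum degree at most $\Delta$ and $\epsilon\in(0,1)$, computes $\ln Z_{\GG,\lambda}$
with additive error at most $\epsilon$ in time polynomial in $n/\epsilon$. In particular, the volume
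of $\Pol(\GG)$ has a deterministic fully polynomial time approximation scheme on these graphs.
\end{theorem}

The degree of the polynomial depends on $\Delta$ and $\lambda$, and the value given by our proof is
very large.

\section{Analysis of General Hardcore Models}\label{sec:general}

In Section \ref{subs:exp} we change variables so that the free spin measure becomes exponential.
Sections \ref{subs:convex} and \ref{subs:nonconvex} treat convex and nonconvex profiles, and
Section \ref{subs:proofs} combines the two.

\subsection{Exponential Coordinates}\label{subs:exp}

Let $\gamma(ds)=e^{-s}ds$ on $(0,\infty)$. The map $s\mapsto Q(e^{-s})$ sends $\gamma$ to $\mu$.
The \emph{exponential model} has spins $\xi(v)>0$, reference measure $\gamma$, and the constraint
$(\xi(u),\xi(v))\in K$ on each edge. Caps are replaced by \emph{floors} $c\in[0,\infty)^\Lambda$.
We write $\Pi^c_\Lambda$ for $\gamma^{\otimes\Lambda}$ conditioned on the constraints inside
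$\Lambda$ and on $\xi(v)\ge c_v$ for all $v$. A boundary spin $s$ imposes the floor $\psi(s)$ on its
neighbors, and Gibbs measures are defined as before. By lack of memory, the law of $\xi(v)$ under
$\Pi_\Lambda^c$, given the other spins, is that of
\begin{equation}\label{eq:update}
\max\bigl(\{c_v\}\cup\{\psi(\xi(u)):u\sim v,\ u\in\Lambda\}\bigr)+\zeta,\qquad\zeta\sim\gamma .
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
The map $X_v=Q(e^{-\xi(v)})$ induces a bijection between the Gibbs measures of the exponential model
and those of the original model. Moreover, suppose that $\Lambda_n\uparrow V$ and that, for each $v$,
the floor $c^n_v$ is zero for all large $n$. Then a subsequence of $\Pi_{\Lambda_n}^{c^n}$ converges
to a Gibbs measure on every event that depends on finitely many spins. In particular, Gibbs measures
exist.
\end{lemma}

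\subsection{Correlation Decay for Convex Profiles}\label{subs:convex}

Assume that $\psi$ is convex, and let $a(s)$ be the absolute value of its left derivative. Then $a$
is finite, nonincreasing and left-continuous, and tends to $0$ at infinity. Fix $M>0$ with
$a(M)\le1/2$, and put
\[
\omega(s)=\min(1,a(s)),\qquad\phi(s)=\int_0^s\omega(t)\,dt .
\]
Note that $\phi(\infty)\le1+\psi(1)<\infty$.

\begin{lemma}\label{lem:slope}
If $s>0$ and $t>\psi(s)$, then $\omega(t)a(s)\le\omega(s)$. If $s,t\ge M$, then
$\omega(t)a(s)\le\omega(s)/2$.
\end{lemma}

\begin{proof}
For $s'>\psi(t)$, the symmetry of $K$ and convexity give $t\ge\psi(s')\ge\psi(s)+a(s)(s-s')$.
Letting $s'\downarrow\psi(t)$, and then exchanging the roles of $s$ and $t$, we obtain
\[
t-\psi(s)\ge a(s)\,(s-\psi(t)),\qquad s-\psi(t)\ge a(t)\,(t-\psi(s)).
\]
If $t>\psi(s)$, these imply $a(s)a(t)\le1$. Hence $\omega(t)a(s)=\min(a(s),a(s)a(t))\le\omega(s)$.
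If $s,t\ge M$, then $\omega(s)=a(s)$ and $\omega(t)\le1/2$.
\end{proof}

\begin{prop}\label{prop:convex}
Suppose all degrees are at most $\Delta$. Put $q=\Delta+1$ and $\alpha=\frac12\exp(-2Mq^{2q})$. Let
$A\subset\Lambda$ be finite sets, and suppose that for each $o\in A$ the ball $B(o,2qk)$ lies in
$\Lambda$ and the floors $c$ vanish on it. If $g:\R^A\to\R$ is $1$-Lipschitz for the $\ell^1$ norm,
then the expectations of $g\bigl((\phi(\xi(o)))_{o\in A}\bigr)$ under $\Pi_\Lambda^c$ and
$\Pi^0_\Lambda$ differ by at most $|A|\,\phi(\infty)(1-\alpha)^k$.
\end{prop}

\begin{proof}
The proof has four steps.

\smallskip\noindent{\em Step 1: A family of Markov chains.}
Let $\bar c=\max_vc_v$ and $c^\theta_v=\min(c_v,\theta)$ for $0\le\theta\le\bar c$. Color $\Lambda$
properly with the residues modulo $q$. Start from $\xi^\theta_0\equiv1$, and at step $n$ resample all
nodes of color $n\bmod q$ by \eqref{eq:update} with floors $c^\theta$. Use independent exponential
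variables for different updates, and the same ones for all $\theta$. Each step is reversible with
respect to $\Pi_\Lambda^{c^\theta}$.

From any state, all spins are at least $1$ after $q$ steps with probability at least
$e^{-|\Lambda|}$. Given this, the law after $q$ further steps dominates the restriction of
$\gamma^{\otimes\Lambda}$ to $[\max(\bar c,\psi(1),1),\infty)^\Lambda$. By Doeblin's theorem, the law
of $\xi^\theta_n$ converges to $\Pi_\Lambda^{c^\theta}$ in total variation.

\smallskip\noindent{\em Step 2: The derivative in $\theta$ does not grow.}
Since $\psi$ is locally Lipschitz on $(0,\infty)$, each map $\theta\mapsto\xi_n^\theta(v)$ is almost
surely Lipschitz. For $0<\theta<\bar c$ define
\[
\sigma^\theta_n(v)=\omega(\xi_n^\theta(v))\,
\limsup_{\theta'\to\theta}\frac{|\xi_n^{\theta'}(v)-\xi_n^\theta(v)|}{|\theta'-\theta|},
\]
and call the upper limit the \emph{slope} of $\xi_n^\theta(v)$. Then
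\begin{equation}\label{eq:integrate}
|\phi(\xi_n^{\bar c}(v))-\phi(\xi_n^0(v))|\le\int_0^{\bar c}\sigma_n^\theta(v)\,d\theta .
\end{equation}
We claim that $\sigma^\theta_n(v)\le\omega(\theta)$ for all $n$ and $v$. This holds for $n=0$.
Suppose $v$ is updated at step $n$. The slope of the maximum in \eqref{eq:update} is at most the
largest slope among the terms attaining it. The term $c_v^\theta$ has slope $0$ unless
$c_v\ge\theta$. In that case its slope is at most $1$ and $\omega(\xi^\theta_n(v))\le\omega(\theta)$.
The term $\psi(\xi^\theta_{n-1}(u))$ has slope at most $a(\xi^\theta_{n-1}(u))$ times that of
$\xi_{n-1}^\theta(u)$. By Lemma \ref{lem:slope}, multiplying this by $\omega(\xi_n^\theta(v))$ gives
at most $\sigma^\theta_{n-1}(u)$. The claim follows by induction.

\smallskip\noindent{\em Step 3: A backward walk.}
Fix $\theta$ and $o\in A$. We may assume $o$ is not isolated, since otherwise its spin does not
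depend on $\theta$. Let $n\ge2qk$ be a multiple of $q$, and define $v_n=o,v_{n-1},\dots,v_{n-2qk}$ as
follows. If $v_j$ is not updated at step $j$, put $v_{j-1}=v_j$. Otherwise the walk \emph{jumps}:
$v_{j-1}$ is the neighbor $u$ of $v_j$ that minimizes $\xi_j^\theta(u)=\xi^\theta_{j-1}(u)$. Call
the jump \emph{good} if $\xi^\theta_j(v_j)$ and $\xi^\theta_j(v_{j-1})$ are both at least $M$. Let
$W=2^{-N}$, where $N$ is the number of good jumps. If some minimizer is not unique, put $W=1$ instead.

The walk only visits nodes with zero floor. At a jump with a unique minimizer, the maximum in
\eqref{eq:update} therefore equals $\psi(\xi^{\theta'}_{j-1}(v_{j-1}))$ for all $\theta'$ near
$\theta$. Lemma \ref{lem:slope} gives $\sigma^\theta_j(v_j)\le\sigma^\theta_{j-1}(v_{j-1})$, with an
extra factor $1/2$ if the jump is good. By Step 2,
\begin{equation}\label{eq:W}
\sigma_n^\theta(o)\le W\omega(\theta).
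\end{equation}

\smallskip\noindent{\em Step 4: Time reversal.}
The variable $W$ is a fixed bounded function of $(\xi^\theta_{n-2qk},\dots,\xi^\theta_n)$. By Step 1,
as $n\to\infty$ its mean converges to its mean for the stationary chain. For that chain ties have
probability zero. By reversibility, given $\xi_j,\dots,\xi_n$, the state $\xi_{j-1}$ is obtained from
$\xi_j$ by resampling the nodes of color $j\bmod q$ according to \eqref{eq:update}. Moreover, $v_j$
and the status of all jumps at steps $j+1,\dots,n$ are determined by $\xi_j,\dots,\xi_n$.

Divide the backward steps into $k$ blocks of length $2q$. Consider the block from time $j$ to time
$j-2q$, and condition on $\xi_j,\dots,\xi_n$. Each of the at most $q^{2q}$ nodes of $B(v_j,2q)$ is
resampled twice in this block. Each new value is at least $M$ with conditional probability at least
$e^{-M}$, so all of them are at least $M$ with probability at least $2\alpha$. On that event, all
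spins in the ball are at least $M$ at times $j-q,\dots,j-2q$. The walk stays in the ball during the
block. It jumps at least once in the last $q$ backward steps, because every color is updated then,
and this jump is good. Conditioning on the blocks successively gives $\E W\le(1-\alpha)^k$ for the
stationary chain.

By \eqref{eq:integrate}, \eqref{eq:W} and dominated convergence, the upper limit of
$\E|\phi(\xi_n^{\bar c}(o))-\phi(\xi_n^0(o))|$ along multiples of $q$ is at most
$\phi(\infty)(1-\alpha)^k$. Summing over $o\in A$ and using Step 1 completes the proof.
\end{proof}

\subsection{A Phase Transition for Nonconvex Profiles}\label{subs:nonconvex}

\begin{prop}\label{prop:nonconvex}
Let $k,l$ be positive integers and $J(s)=ks+l\psi(s)$. Suppose there are $0<s_1<s_0<s_2$ with
$J^*:=\max(J(s_1),J(s_2))<J(s_0)$. Then for all sufficiently large integers $N$, the biregular tree
with degrees $Nl$ and $Nk$ has more than one Gibbs measure.
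\end{prop}

\begin{proof}
Put $q_n=Nl$ for even $n$, $q_n=Nk$ for odd $n$, and $q_n^*=q_n/(q_n-1)$. Fix $s\in\{s_1,s_2\}$.
Let $\T_0$ be a single node with floor $s$, and let $\T_{n}$ consist of a root joined to the roots of
$q_{n}-1$ copies of $\T_{n-1}$. All other floors are zero. Let $\pi_n$ be the law of the root spin of
$\T_n$ in the exponential model. Thus $\pi_0$ is $\gamma$ conditioned on $[s,\infty)$. Define also
$\pi_{-1}$ to be $\gamma$ conditioned on $[\psi(s),\infty)$, and put $R_n=d\pi_n/d\gamma$. Norms and
inner products below refer to $\gamma$.

\smallskip\noindent{\em Step 1: A monotone quantity.}
The operator $\mathcal KR(t)=\int\ind_K(t,t')R(t')\gamma(dt')$ is symmetric, and $R_{n+1}$ is
proportional to $(\mathcal KR_n)^{q_{n+1}-1}$ for $n\ge0$. For $n\ge-1$ let
\[
w_n=\langle R_{n+1},\mathcal KR_n\rangle=(\pi_n\otimes\pi_{n+1})(K),\qquad
\Psi_n=\frac{w_n}{\|R_n\|_{q_n^*}\|R_{n+1}\|_{q_{n+1}^*}} .
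\]
By the equality case of H\"older's inequality, for $n\ge0$ the function $R_{n+1}$ maximizes
$\langle R,\mathcal KR_n\rangle/\|R\|_{q^*_{n+1}}$. Comparing with $R=R_{n-1}$ gives
$\Psi_n\ge\Psi_{n-1}$. Since $w_{-1}=1$, $\|R_0\|_{q_0^*}=e^{s/(Nl)}$ and
$\|R_{-1}\|_{q_{-1}^*}=e^{\psi(s)/(Nk)}$, we conclude that
\[
-\ln\Psi_n\le J^*/(Nkl),\qquad n\ge-1 .
\]
Let $H_n=\int R_n\ln R_n\,d\gamma\ge0$. Jensen's inequality gives
\[
\ln\|R_n\|_{q_n^*}=\frac1{q_n^*}\ln\int R_n^{1/(q_n-1)}d\pi_n\ge\frac{H_n}{q_n}.
\]
Hence, writing $\{n,n+1\}=\{i,j\}$ with $i$ even and $j$ odd,
\begin{equation}\label{eq:entropy}
kH_i+lH_j\le J^*,\qquad 1-w_n\le-\ln w_n\le J^*/N .
\end{equation}

\smallskip\noindent{\em Step 2: The recursion cannot cross $s_0$.}
Let $t_n=\pi_n(0,s_0)$ for even $n$ and $t_n=\pi_n(0,\psi(s_0))$ for odd $n$, the intervals being
open. Their product is disjoint from $K$, so $t_nt_{n+1}\le1-w_n\le J^*/N$. Relative entropy
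decreases on passing to a partition into two sets. Therefore, with $h$ the binary entropy function,
\[
H_i\ge(1-t_i)s_0-h(t_i),\qquad H_j\ge(1-t_j)\psi(s_0)-h(t_j).
\]
As $t_i,t_j\to0$, the resulting lower bound on $kH_i+lH_j$ tends to $J(s_0)>J^*$. So
\eqref{eq:entropy} yields $\tau\in(0,1)$, independent of $N$, $n$ and $s$, with
$\max(t_n,t_{n+1})\ge\tau$. Take $N\ge\max(2,4J^*/\tau^2)$. Then for each $n\ge-1$, one of
$t_n,t_{n+1}$ is at least $\tau$ and the other is at most $\tau/4$. If $s=s_2$, then $t_0=0$, so
$t_n\le\tau/4$ for all even $n$. If $s=s_1$, then $t_{-1}=0$, so $t_n\ge\tau$ for all even $n$.

\smallskip\noindent{\em Step 3: Two Gibbs measures.}
For even $n$, join the root $o$ of $\T_n$ to the root of $\T_{n+1}$. The resulting trees exhaust the
biregular tree. The two root spins have law $\pi_n\otimes\pi_{n+1}$ conditioned on $K$, which is
within $1-w_n\le\tau/4$ of $\pi_n\otimes\pi_{n+1}$ in total variation. So the event $\{\xi(o)<s_0\}$
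has probability at most $\tau/2$ if $s=s_2$, and at least $3\tau/4$ if $s=s_1$. Lemma \ref{lem:basic}
now gives two different Gibbs measures.
\end{proof}

\subsection{Proof of the Characterization}\label{subs:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly (i) implies (ii). Suppose (iii) fails. Then there are $0<s_1<s_0<s_2$ such that $\psi(s_0)$
lies strictly above the chord of $\psi$ over $[s_1,s_2]$. Since $\psi$ is nonincreasing, this chord
has strictly negative slope. Choose $k/l$ close enough to the absolute value of that slope. Then
Proposition \ref{prop:nonconvex} applies, and (ii) fails.

Now assume (iii), and work in the exponential model on a graph of bounded degree. Fix a finite set
$A$, and let $\Lambda$ consist of the nodes within distance $2qk+1$ of $A$. On $\Lambda$, any Gibbs
measure is a mixture of measures $\Pi_\Lambda^c$ to which Proposition \ref{prop:convex} applies.
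Letting $k\to\infty$ shows that $(\phi(\xi(v)))_{v\in V}$ has the same law under all Gibbs measures.
The function $\psi$ is constant on every interval on which $\phi$ is constant, so $\psi(s)$ is a
monotone function of $\phi(s)$. Hence $(\psi(\xi(v)))_{v\in V}$ also has the same law under all Gibbs
measures. The conditional law of $\xi$ on a finite set depends only on the values of $\psi(\xi(u))$
on its boundary. So the Gibbs measure is unique, and Lemma \ref{lem:basic} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:examples}]
If $F$ is log-concave, then \eqref{eq:K} exhibits $K$ as the projection of a convex set of triples
$(s,t,x)$. So $K$ is convex, and hence so is $\psi$. For $\nu_\lambda$, the function $(\ln F)'$ is
$1/x$ if $\lambda=1$ and $\ln\lambda/(1-\lambda^{-x})$ otherwise. In each case it is decreasing.

Now let $\mu=\nu_\lambda^\ve$. Delete the gap $(\ve,1-\ve)$ and stretch the two remaining intervals
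linearly onto $[0,\frac12]$ and $[\frac12,1]$. This does not change the set of pairs $(F(x),F(1-x))$,
so it does not change $K$. If $\lambda\le1$, the new measure has a nonincreasing density. Its
distribution function is then concave, hence log-concave, and $K$ is convex.

If $\lambda>1$, put $s_0=-\ln\kappa$. Since $Q(\kappa)=\ve$ and $F(1-\ve)=\kappa$, we have
$\psi(s_0)=s_0$. For small $y>0$ put $s_1=-\ln F(1-\ve+y)$ and $s_2=-\ln F(\ve-y)$. Then
$0<s_1<s_0<s_2$ and $(s_1,s_2)\in K$. The right derivative of $F(1-\ve+y)F(\ve-y)$ at $y=0$ is a
positive multiple of $\lambda^{1-\ve}-\lambda^\ve>0$. Thus for small $y$ and $i=1,2$,
\[
s_i+\psi(s_i)\le s_1+s_2<2s_0=s_0+\psi(s_0).
\]
Proposition \ref{prop:nonconvex} applies with $k=l=1$.
\end{proof}

\section{Rate of Correlation Decay for the Continuous Model}\label{sec:rate}

\subsection{A Contraction Property}

We return to spins in $[0,1]$. Suppose $\mu$ has a density $m$ bounded above and below by positive
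constants, and put $T(b,u)=F^{-1}(uF(b))$ for $b,u\in[0,1]$. If $U$ is uniform on $[0,1]$, then
$T(b,U)$ has law $\mu$ conditioned on $[0,b]$. For $L\ge1$, we call such a measure
\emph{$L$-contracting} if there is a function $\rho:[0,1]\to[0,1]$ with
\[
|T(b,u)-T(b',u)|\le\rho(u)|b-b'|,\qquad\int_0^1\rho(u)^p\,du\le\frac L{p+1}\quad\text{for all }p\ge1 .
\]

\begin{lemma}\label{lem:contracting}
If $m$ is nonincreasing, then $\mu$ is $1$-contracting. The measure $\nu_\lambda$ is
$\max(1,\lambda)$-contracting.
\end{lemma}

\begin{proof}
The function $T(\cdot,u)$ is Lipschitz, with derivative $u\,m(b)/m(T(b,u))$ almost everywhere. Since
$T(b,u)\le b$, we can take $\rho(u)=u$ if $m$ is nonincreasing. For $\nu_\lambda$ with $\lambda>1$
we have $\lambda^{T(b,u)}=1-u+u\lambda^b$, so the derivative is at most
$\rho(u)=u\lambda/(1-u+u\lambda)$. Since $\rho'\ge1/\lambda$, we get
$\int\rho^p\le\lambda\int\rho^p\rho'=\lambda/(p+1)$.
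\end{proof}

Let $\ell_v(x)$ be the cap \eqref{eq:induced} for $H=\{v\}$. To \emph{update} $v$ means to replace
$x_v$ by $T(\ell_v(x),U)$. This is defined for all $x\in[0,1]^\Lambda$ and preserves
$\pr_\Lambda^b$. If $\mu$ is $L$-contracting, then bounding a maximum over neighbors by a sum gives
\begin{equation}\label{eq:Lp}
\E\,|T(\ell_v(x),U)-T(\ell_v(x'),U)|^p\le\frac L{p+1}\sum_{u\sim v,\ u\in\Lambda}|x_u-x'_u|^p .
\end{equation}

We also need a continuity estimate that remains valid for very small caps. For a finite set $H$,
let $Y^b_v=T(b_v,U_v)$, where the $U_v$, $v\in H$, are independent and uniform. Let $\widehat Z_H(b)$
be the probability that $Y^b$ satisfies all constraints inside $H$. Conditioning on this event gives
the law $\pr_H^b$, and
\begin{equation}\label{eq:Zhat}
Z_H(b)=\widehat Z_H(b)\prod_{v\in H}F(b_v),\qquad\kappa^{|H|}\le\widehat Z_H(b)\le1 .
\end{equation}
The lower bound comes from the event that all spins are at most $1/2$.

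\begin{lemma}\label{lem:edge}
Let $\mu$ be $L$-contracting. For each edge inside $H$, the probability that exactly one of $Y^b$
and $Y^{b'}$ satisfies its constraint is at most $C(\mu)\|b-b'\|_\infty$. In particular,
$\widehat Z_H$ is Lipschitz, with a constant depending only on $\mu$ and $|H|$.
\end{lemma}

\begin{proof}
We may assume $\delta=\|b-b'\|_\infty\le1/4$. For the edge $(u,v)$, the event implies
$|Y^b_u+Y^b_v-1|\le2\delta$. This is impossible unless one of the two caps, say $b_u$, is at least
$1/4$. Then $Y^b_u$ has density at most $\sup m/F(1/4)$ and is independent of $Y^b_v$. So the
probability is at most $4\delta\sup m/F(1/4)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}

(a) Consider the Markov chain on $\Pol_\Lambda(b)\times\Pol_\Lambda(b')$ that picks a uniformly
random node and updates it in both configurations with the same $U$. It is a Feller chain on a
compact space, and it maps couplings of $\pr^b_\Lambda$ and $\pr_\Lambda^{b'}$ to such couplings.
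Start it from any coupling. A weak limit point of the Ces\`aro averages of its laws is a stationary
coupling $(X,X')$. By stationarity, the law of $(X_u,X_u')$ is unchanged by an update of $u$. So
whenever $b_u=b'_u$, \eqref{eq:Lp} gives
\[
\E|X_u-X_u'|^p\le\frac L{p+1}\sum_{w\sim u,\ w\in\Lambda}\E|X_w-X'_w|^p,\qquad p\ge1.
\]
Put $p_j=eLD_j(v)$ and $M_j=\max\{\|X_u-X_u'\|_{p_j}:u\in B(v,j)\cap\Lambda\}$. Since
$p_j\le p_{j+1}$, the last display yields $M_j\le e^{-1/p_j}M_{j+1}$ for $j<r$. As $M_r\le1$ and
$\E|X_v-X_v'|\le M_0$, this proves (a).

\smallskip
(b) Let $H=B(v,2)\cap\Lambda$. Given the spins outside $H$, the density of $X_v$ at $z$ is
\[
\frac{m(z)}{\widehat Z_H(b^X)}\;
\pr\Bigl(Y^{b^X}\text{ satisfies all constraints inside }H\setminus\{v\},\ \
Y^{b^X}_u\le1-z\text{ for all }u\sim v\Bigr),
\]
where $u$ ranges over $H$ and the probability refers only to the variables $U_u$. By
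\eqref{eq:Zhat} this is bounded by a constant, so we may assume $r\ge3$. The caps $b^X$ and
$(b')^{X'}$ then agree on $B(v,1)\cap\Lambda$, so the conditions involving $z$ are the same for both.
By Lemma \ref{lem:edge} and \eqref{eq:Zhat}, the two conditional densities differ, uniformly in $z$,
by at most a constant times $\sum_{u\in\Lambda:\,d(u,v)=3}|X_u-X_u'|$. Take expectations and apply
(a) to each such $u$, with $r-3$ in place of $r$.

\smallskip
(c) Since $D_j(u)\le D_{j+d(u,v)}(v)$, the series diverges for every node $u$. Fix a finite set $A$.
On a finite $\Lambda\supset A$, each Gibbs measure is a mixture of measures $\pr_\Lambda^b$ whose
caps equal $1$ at nodes with no neighbor outside $\Lambda$. Letting $\Lambda\uparrow V$ in (a) shows
that all Gibbs measures give the same mean to each Lipschitz function of $X_A$. Existence follows
from Lemma \ref{lem:basic}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

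If $\sum_j1/d_j=\infty$, uniqueness follows from Theorem \ref{th:rate}(c). For the other assertions,
fix a node $v$ at depth $j_0$ and an even $n\ge2$ with $\sum_{j=j_0}^{j_0+n-1}1/d_j\le1/100$. Set all
spins at depth $j_0+n+1$ equal to $1-a_0$, where $a_0\in\{1/4,3/4\}$. Put $k_i=d_{j_0+n-i}$, so that
$k_1\ge k_2\ge\dots\ge k_n$. Let $F_i$ be the distribution function of the spin of a node at depth
$j_0+n-i$, in the model on the subtree of its descendants. Then $F_0(z)=\min(1,z/a_0)$ and, as in
\cite{GR},
\[
F_i(z)=\frac1{a_i}\int_0^zF_{i-1}^{k_i}(1-t)\,dt,\qquad a_i=\int_0^1F_{i-1}^{k_i}(t)\,dt\le1 .
\]
Each $F_i$ is concave and satisfies $F_i(z)\le z/a_i$. With $k=k_{i+1}$, it follows that
\begin{equation}\label{eq:tail}
1-F_{i+1}(1-y)=\frac1{a_{i+1}}\int_0^yF_i^k(t)\,dt
\le\frac{a_i}{a_{i+1}(k+1)}\Bigl(\frac y{a_i}\Bigr)^{k+1}.
\end{equation}
Since $k_{i+2}\le k$, Bernoulli's inequality gives
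\[
a_{i+2}\ge\int_0^{a_i}\Bigl(1-k\bigl(1-F_{i+1}(1-y)\bigr)\Bigr)dy\ge a_i-\frac1{a_{i+1}k_{i+1}} .
\]
Also $a_1\ge1-a_0$. By induction, for $i\le n$ we have $a_i\ge a_0-1/20$ if $i$ is even and
$a_i\ge1-a_0-1/20$ if $i$ is odd. Indeed, these bounds imply $a_i\ge1/5$, so the total loss is at
most $5\sum_i1/k_i\le1/20$.

If $a_0=3/4$, then $F_n(z)\le z/0.7$. So $F_n(0.3)\le3/7$, and the mean of $F_n$ is at least $0.35$.
If $a_0=1/4$, then $a_{n-1}\ge0.7$, and \eqref{eq:tail} with $y=0.7$ gives $F_n(0.3)\ge0.95$. By
concavity the mean of $F_n$ is then at most $0.2$. Taking $j_0=0$ proves the last assertion of the
theorem.

Finally, suppose $\sum_j1/d_j<\infty$. Choose $j_0\ge1$ so that the above applies to all even $n$,
and let $u$ be the parent of $v$. Given $X_u=y\le1/2$, the probability that $X_v\le0.3$ is
$F_n(0.3)/F_n(1-y)$, and $1/2\le F_n(1-y)\le1$ by concavity. So $\pr(X_v\le0.3\mid X_u\le1/2)$ is at
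most $6/7$ for one boundary condition and at least $0.95$ for the other. The conditioning event has
probability at least $1/2$. Lemma \ref{lem:basic} therefore gives two different Gibbs measures. \qed

\section{Volume of the LP Polytope}\label{sec:volume}

In this section all graphs are finite and have maximum degree at most $\Delta$. For $z,\beta\in\CC$
put
\[
\mu_{z,\beta}(dx)=e^{\beta x}\bigl(\ind_{[0,1/2]}(x)+z\,\ind_{(1/2,1]}(x)\bigr)dx,\qquad
\mathcal Z_\GG(z,\beta)=\mu_{z,\beta}^{\otimes V}(\Pol(\GG)).
\]
Then $\mathcal Z_\GG(0,0)=2^{-|V|}$ and $\mathcal Z_\GG(1,\ln\lambda)=Z_{\GG,\lambda}$. The algorithm
rests on the absence of zeros near a path that joins these two points.

\begin{theorem}\label{th:zerofree}
There is an open set $\Omega\subset\CC^2$, depending only on $\Delta$, that contains
$\Gamma=([0,1]\times\{0\})\cup(\{1\}\times\R)$ and on which no $\mathcal Z_\GG$ vanishes.
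\end{theorem}

We deduce Theorem \ref{th:fptas} in Section \ref{subs:alg} and prove Theorem \ref{th:zerofree} in
Section \ref{subs:zeros}.

\subsection{Proof of Theorem \ref{th:fptas}}\label{subs:alg}

For real $\beta$, the function $\ln\mathcal Z_\GG(1,\beta)$ is $n$-Lipschitz. So we may replace
$\ln\lambda$ by a rational $\beta$ with $O(\ln(2n/\epsilon))$ bits and
$|\beta|\le\beta_0:=|\ln\lambda|+1$, at the cost of an error $\epsilon/2$.

\smallskip\noindent{\em Step 1: Reduction to Taylor coefficients.}
There are $R>1$ and polynomials $P_1,P_2$ with rational coefficients, depending only on $\Delta$ and
$\beta_0$, such that $P_i(0)=0$, $P_i(1)=1$ and
\[
(P_1(t),\beta P_2(t))\in\Omega\qquad\text{for all }|t|\le R,\ \beta\in[-\beta_0,\beta_0].
\]
To see this, note that $\{(z,y):(z,\beta y)\in\Omega\text{ for all }\beta\in[-\beta_0,\beta_0]\}$ is
open and contains the broken line through $(0,0)$, $(1,0)$ and $(1,1)$. Bernstein approximation gives
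a real polynomial curve in this set with the same endpoints. That curve maps a complex neighborhood
of $[0,1]$ into the set. By \cite[Lemma 2.2.3]{Barvinok}, for every complex neighborhood of $[0,1]$
there is a real polynomial that fixes $0$ and $1$ and maps a closed disc about $0$ of radius greater
than $1$ into the neighborhood. Compose the two, and perturb the coefficients to rational ones while
keeping the values at $0$ and $1$.

For $A\subset V$ let $\Xi_A(t)=2^{|A|}\mathcal Z_{\GG[A]}(P_1(t),\beta P_2(t))$, where $\GG[A]$ is
the induced subgraph. Then $\Xi_A(0)=1$. On $|t|\le R$, the function $\Xi_V$ has no zeros and
satisfies $|\Xi_V|\le e^{Cn}$, with $C=C(\Delta,\lambda)$. It is real, and hence positive, on
$[0,1]$. By the Borel--Carath\'eodory coefficient bound, the $k$th Taylor coefficient of $\ln\Xi_V$
has modulus at most $2CnR^{-k}$. So the sum of the coefficients up to an order
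$k_0=O(\ln(2n/\epsilon))$ is within $\epsilon/2$ of $\ln\Xi_V(1)$. It remains to compute these
coefficients.

\smallskip\noindent{\em Step 2: Reduction to small connected sets.}
We cut the polytope along the hyperplanes $x_v=1/2$, as in \cite{Steingrimsson,BR}. Write
$x_v=\frac12\pm y_v$ with $y_v\in[0,\frac12]$. Up to a null set, $x$ is feasible exactly when every
node with a plus sign has a smaller $y$-value than all its neighbors. Put
\[
g_-(y)=e^{\beta P_2(t)(1/2-y)},\qquad g_+(y)=P_1(t)\,e^{\beta P_2(t)(1/2+y)} .
\]
With $y_v$ independent and uniform on $[0,\frac12]$, and $\chi_v=\ind_A(v)$, we obtain
\begin{equation}\label{eq:minima}
\Xi_A(t)=\E\prod_{v\in V}\Bigl(1+\chi_v\Bigl[g_-(y_v)-1
+g_+(y_v)\prod_{u\sim v}\bigl(1-\chi_u\ind\{y_u<y_v\}\bigr)\Bigr]\Bigr).
\end{equation}
Each square bracket vanishes at $t=0$. So the coefficient of $t^k$ in $\Xi_A$ is a polynomial of
degree at most $(\Delta+1)k$ in the variables $\chi_v$. The same holds for $\ln\Xi_A$, whose $k$th
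coefficient is a linear combination of products of coefficients of $\Xi_A$ with orders summing to $k$.

Define the power series $\Phi_S=\sum_{A\subset S}(-1)^{|S\setminus A|}\ln\Xi_A$. By M\"obius
inversion, $\Phi_S$ is the coefficient of $\prod_{v\in S}\chi_v$ in the multilinear form of
$\ln\Xi_A$. Therefore $\ln\Xi_V=\sum_S\Phi_S$, and $\Phi_S\equiv0$ modulo $t^{k_0+1}$ if
$|S|>(\Delta+1)k_0$. Also $\Phi_S=0$ if $\GG[S]$ is disconnected, because $\ln\Xi_A$ is additive over
components. A connected set of size $j$ is the range of a walk of length less than $2j$. So the sets
that remain can be listed in time polynomial in $n/\epsilon$.

\smallskip\noindent{\em Step 3: Computation on a small set.}
Let $I_\emptyset=1$ and, for nonempty $A$,
\[
I_A(y)=\sum_{v\in A}\int_0^yI_{A\setminus\{v\}}(s)
\bigl(g_-(s)+g_+(s)\ind\{v\text{ has no neighbor in }A\}\bigr)\,ds .
\]
Split the integral in \eqref{eq:minima} according to the node of $A$ with the largest $y$-value.
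Removing that node does not affect the factors of the others, and it can take a plus sign only if it
has no neighbor in $A$. Repeating this shows that $\Xi_A=2^{|A|}I_A(1/2)$.

Modulo $t^{k_0+1}$, $I_A$ is a polynomial in $(t,y)$ with rational coefficients and degree at most
$k_0+|A|$ in $y$. The recursion has depth $|A|$, and each integration divides only by integers up to
$k_0+|A|$. So the coefficients have bit length polynomial in $k_0$, $|A|$ and the length of $\beta$.
For each set $S$ listed in Step 2, we can thus compute all $\Xi_A$ with $A\subset S$, and then
$\Phi_S$, modulo $t^{k_0+1}$, in time $2^{|S|}$ times a polynomial in $\ln(2n/\epsilon)$. Since
$|S|=O(\ln(2n/\epsilon))$, the total time is polynomial in $n/\epsilon$. \qed

\subsection{Proof of Theorem \ref{th:zerofree}}\label{subs:zeros}

For a bounded measurable $f:[0,1)^V\to\CC$, let $\osc(f)$ be the supremum of $|f(x)-f(x')|$ over
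pairs that differ in one coordinate. We say that $\mu$ has \emph{small influence} if there is an
integer $r\ge2$ such that
\begin{equation}\label{eq:small}
|\E_V^bf-\E_V^{b'}f|\le\frac{\osc(f)}{8\Delta}
\end{equation}
for every graph, every node $w$, all $b,b'\in(0,1]^V$ that differ only at $w$, and every $f$ that
depends only on the spins at distance $r$ from $w$. The theorem follows from two lemmas, whose proofs
come after it.

\begin{lemma}\label{lem:influence}
Every $L$-contracting measure has small influence.
\end{lemma}

\begin{lemma}\label{lem:perturb}
Suppose $\mu$ has a density, $F(x)>0$ for all $x>0$, and $\mu$ has small influence. Then there is
$\delta>0$ with the following property. If $\tilde\mu$ is a complex measure with a density and
$|\tilde\mu-\mu|([0,x])\le\delta F(x)$ for all $x\in[0,1]$, then
$\tilde\mu^{\otimes V}(\Pol(\GG))\ne0$ for every $\GG$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:zerofree}]
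Fix $(z,\beta)\in\Gamma$ and normalize $\mu_{z,\beta}$ to a probability measure $\mu$. If $z>0$, then
$\mu$ has small influence by Lemmas \ref{lem:contracting} and \ref{lem:influence}. If $z=0$, the
spins are independent and the left side of \eqref{eq:small} is zero. In both cases $F(x)/x$ is
bounded away from zero. The density of $\mu_{z',\beta'}$ converges uniformly to that of
$\mu_{z,\beta}$ as $(z',\beta')\to(z,\beta)$. So Lemma \ref{lem:perturb} gives a neighborhood of
$(z,\beta)$ on which no $\mathcal Z_\GG$ vanishes. Let $\Omega$ be the union of these neighborhoods.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:influence}]
Constants $C$ depend only on $\mu$, $L$ and $\Delta$. Let $S$ be the set of nodes at distance
$r\ge2$ from $w$, which we may assume nonempty. Expectations and covariances of functions of the spins
refer to $\pr^b_V$ unless indicated otherwise.

\smallskip\noindent{\em Step 1: The influence is a covariance.}
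Let $H=B(w,1)$ and $g(x)=\widehat Z_H((b')^x)/\widehat Z_H(b^x)$. The caps $b^x$ and $(b')^x$ differ
only at $w$, where they do not depend on $x$. By \eqref{eq:Zhat}, the law of the spins outside $H$
under $\pr_V^{b'}$ therefore has density $g/\E g$ with respect to their law under $\pr_V^b$. Since
$g\ge\kappa^{\Delta+1}$,
\begin{equation}\label{eq:cov}
|\E_V^{b'}f-\E_V^bf|\le C|\Cov(f,g)| .
\end{equation}
By Lemma \ref{lem:edge} and \eqref{eq:Zhat}, we have
$|g(x)-g(x')|\le C\sum_{u:\,d(u,w)=2}|x_u-x_u'|$ on $[0,1]^V$.

\smallskip\noindent{\em Step 2: A gradient bound summed over $S$.}
Update each node at the times of an independent Poisson process of rate one, using the caps $b$. Let
$h_t(x)$ be the mean of $g$ at time $t$ when the initial state is $x\in[0,1]^V$. Suppose $x$ and $x'$
differ only on $S$ and $\|x-x'\|_\infty\le\delta$. Run two copies $X(t)$ and $X'(t)$ from these states
with the same clocks and uniform variables. Put $p=4L\Delta$ and
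$\varphi_v(t)=\E|X_v(t)-X_v'(t)|^p$. By \eqref{eq:Lp},
\[
\dot\varphi_v\le-\varphi_v+\frac1{4\Delta}\sum_{u\sim v}\varphi_u .
\]
The functions $\delta^pe^{-t/2}2^{-d(v,S)}$ satisfy the reverse inequality and dominate $\varphi_v$
at $t=0$. Since the off-diagonal coefficients are nonnegative, they dominate $\varphi_v$ for all $t$.
Hence $|h_t(x)-h_t(x')|\le C\delta e^{-t/(2p)}2^{-r/p}$.

The same argument with $V$ in place of $S$ shows that $h_t$ is Lipschitz in the supremum norm, with
constant $Ce^{-t/(2p)}$. In particular $\Cov(f,h_t)\to0$ as $t\to\infty$, and $h_t$ is differentiable
almost everywhere. At a point of differentiability, move each coordinate in $S$ in the direction of
the sign of the corresponding partial derivative. This gives
\begin{equation}\label{eq:gradient}
\sum_{v\in S}|\partial_vh_t(x)|\le Ce^{-t/(2p)}2^{-r/p}\qquad\text{for almost every }x,
\end{equation}
with no factor of $|S|$.

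\smallskip\noindent{\em Step 3: Integration in time.}
Let $\E_v$ be conditional expectation given all spins except the one at $v$. The dynamics has
generator $\sum_v(\E_v-I)$, and $\E_vf=f$ for $v\notin S$. Therefore
\[
\Cov(f,g)=-\int_0^\infty\frac d{dt}\Cov(f,h_t)\,dt
=\int_0^\infty\sum_{v\in S}\E\bigl[(f-\E_vf)(h_t-\E_vh_t)\bigr]\,dt .
\]
We have $|f-\E_vf|\le\osc(f)$. The conditional density of the spin at $v$ is at least $\inf m$ on
$[0,\ell_v]$, so almost surely
\[
|h_t-\E_vh_t|\le\int_0^{\ell_v}|\partial_vh_t|\,dx_v\le C\,\E_v|\partial_vh_t| .
\]
Since $\pr_V^b$ is absolutely continuous, \eqref{eq:gradient} gives
$|\Cov(f,g)|\le C2^{-r/p}\osc(f)$. By \eqref{eq:cov}, inequality \eqref{eq:small} holds for large $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
This is a separator induction of the kind used in \cite{SS}. Take $r$ as in \eqref{eq:small}, put
$N=(\Delta+1)^{r+1}$, and choose $\eta>0$ and then $\delta>0$ so that
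\[
(1+\eta)^N-1\le\tfrac14,\qquad\tfrac54\kappa^{-N}\bigl((1+\delta)^N-1\bigr)\le\eta/8 .
\]
For $b\in(0,1]^V$ let $\Theta_V(b)=\tilde\mu^{\otimes V}(\Pol_V(b))/Z_V(b)$. We prove by induction on
$|V|$ that $\Theta_V(b)\ne0$ and that
\begin{equation}\label{eq:induction}
|\Theta_V(b')/\Theta_V(b)-1|\le\eta\quad\text{whenever $b$ and $b'$ differ at no more than one node}.
\end{equation}
For the empty graph, $\Theta=1$.

Let $b$ and $b'$ agree outside a node $w$. Put $A=B(w,r)$ and $H=V\setminus A$, so that
$|A|+|\partial A|\le N$. For $x\in[0,1)^A$, let $b^x$ be the induced caps on $H$ and let
\[
f(x)=\Theta_H(b^x)/\Theta_H(b),
\]
where $b$ is restricted to $H$ in the denominator. This function is the same for $b$ and $b'$, and it
depends only on the spins at distance $r$ from $w$. On $H$, the caps $b^x$ and $b$ differ only on
$\partial A$. So the induction hypothesis gives $|f-1|\le1/4$, and the same bound holds when $b^x$ is
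replaced by any positive caps that agree with $b$ outside $\partial A$. Changing one coordinate of $x$
changes at most $\Delta$ caps. Hence $\osc(f)\le\frac54\Delta\eta$, and \eqref{eq:small} gives
\begin{equation}\label{eq:means}
|\E_V^bf-\E_V^{b'}f|\le\eta/4 .
\end{equation}

Integrating first over the spins in $H$, we have
\[
\frac{\Theta_V(b)}{\Theta_H(b)}
=\frac1{Z_V(b)}\int_{\Pol_A(b)}f(x)\,Z_H(b^x)\,\tilde\mu^{\otimes A}(dx).
\]
With $\mu$ in place of $\tilde\mu$, the right side equals $\E_V^bf$. We bound the error caused by this
replacement. First, $|f(x)Z_H(b^x)|\le\frac54Z_H(b)$. Second, the total variation of
$\tilde\mu^{\otimes A}-\mu^{\otimes A}$ on $\prod_{v\in A}[0,b_v]$ is at most
$((1+\delta)^N-1)\prod_{v\in A}F(b_v)$. Third, under $\pr_H^b$ each spin is at most $1/2$ with
conditional probability at least $\kappa$, and $F(\min(b_v,\frac12))\ge\kappa F(b_v)$. Restricting to
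configurations that are at most $1/2$ on $A\cup\partial A$ therefore gives
\[
Z_V(b)\ge\kappa^NZ_H(b)\prod_{v\in A}F(b_v).
\]
By the choice of $\delta$, these three bounds yield $|\Theta_V(b)/\Theta_H(b)-\E_V^bf|\le\eta/8$. The
same holds for $b'$, and $\Theta_H(b')=\Theta_H(b)$. Thus $\Theta_V(b)/\Theta_H(b)$ and
$\Theta_V(b')/\Theta_H(b)$ both have modulus at least $3/4-\eta/8\ge1/2$. By \eqref{eq:means} they
differ by at most $\eta/2$. This proves that $\Theta_V(b)\ne0$ and that \eqref{eq:induction} holds.
Taking $b\equiv1$ proves the lemma.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app}

Let $\gamma_x$ be the conditional law of $\zeta\sim\gamma$ given $Q(e^{-\zeta})=x$. Given a sample
$X$ from a Gibbs measure of the original model, draw the $\xi(v)$ independently from $\gamma_{X_v}$.
This is well defined because the law of $X_v$ is absolutely continuous with respect to $\mu$. The
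constraints depend on $\xi$ only through $X$, so $\xi$ has the conditional laws required in the
exponential model. Conversely, if $\xi$ is a sample from a Gibbs measure of that model, then for the
same reason the law of $X$ is a Gibbs measure. Moreover, for finite $A$, the law of $\xi$ on $A$,
given $X_A$ and $\xi$ outside $A$, is $\bigotimes_{v\in A}\gamma_{X_v}$. So the two constructions are
inverse to each other.

For the second assertion, note that any two spins exceeding $-\ln\kappa$ are compatible. By
\eqref{eq:update}, in any finite volume each spin exceeds $-\ln\kappa$ with conditional probability at
least $\kappa$. Let $A\subset\Lambda$ have zero floors. Then $\Pi_\Lambda^c$ is
$\gamma^{\otimes A}\otimes\Pi^c_{\Lambda\setminus A}$ conditioned on an event of probability at least
$\kappa^{|A|+|\partial A|}$. So its marginal on $A$ has density at most $\kappa^{-|A|-|\partial A|}$
with respect to $\gamma^{\otimes A}$. Weak$^*$ compactness in $L^\infty(\gamma^{\otimes A})$, a
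diagonal argument and Kolmogorov's extension theorem give a subsequence that converges to a probability
measure on all bounded measurable functions of finitely many spins. The Gibbs property is a family of
identities between expectations of such functions. Each of them holds for $\Pi_{\Lambda_n}^{c^n}$ when
$n$ is large, and hence holds in the limit. \qed

\end{document}
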